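\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\underline{C}}
\newcommand{\cD}{\underline{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\op}{\mathit{op}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\bool}{\mathtt{bool}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\ret}{\mathtt{ret}~}
\newcommand{\fun}[2]{\mathtt{fun}~#1\mapsto #2}
\newcommand{\cond}[3]{\mathtt{if}~#1~\mathtt{then}~#2~\mathtt{else}~#3}
\newcommand{\bind}[3]{\mathtt{do}~#1\leftarrow #2~\mathtt{in}~#3}
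\newcommand{\handle}[2]{\mathtt{with}~#1~\mathtt{handle}~#2}
\newcommand{\handler}{\mathtt{handler}\,(\ret x\mapsto c_r;\,h)}
\newcommand{\resp}{~\mathsf{respects}~}
\newcommand{\inret}{\mathrm{in}_{\mathtt{ret}}}
\newcommand{\inop}{\mathrm{in}_{\op}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\ground}{\bool!\emptyset/\emptyset}
\newcommand{\plug}[1]{\mathbb{C}\langle #1\rangle}

\title{A Short Soundness Proof for Local Algebraic Effect Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the calculus of Lukšič and Pretnar, the type of a computation lists
equations that its handlers must respect. Their main theorem says that,
whichever sound logic is used to check handlers, terms whose denotations agree
modulo these equations are contextually equivalent.

We give a simpler, self-contained proof. Adequacy is obtained by counting steps
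in the model, with no reducibility argument and no logical relation between
syntax and semantics. A single congruence property then yields both the theorem
and the soundness of the equational and predicate logics.
\end{abstract}

\noindent
An algebraic effect is presented by operations and equations~\cite{PP03}, and a
\emph{handler} gives the operations a meaning~\cite{PP13}. Since different
handlers validate different equations, Lukšič and Pretnar~\cite{LP} record the
equations in computation types. They justify this by equipping the denotation
of each type with a relation~$\sim$ generated by the equations, and showing that
terms with related denotations are contextually
equivalent~\cite[Theorem~5.6]{LP}.

Our aim is to prove this theorem with less machinery. We keep their calculus,
their relation and their notion of a sound logic, and we assume none of their
results. Section~\ref{sec:overview} explains the idea, and the rest is arranged
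as follows:
\begin{itemize}
\item Sections~\ref{sec:language} and~\ref{sec:logics} recall the language and
  its logics. They contain only definitions.
\item Section~\ref{sec:terms} gives the denotational semantics and derives
  adequacy from one equation.
\item Section~\ref{sec:theories} shows that $\sim$ is a congruence, proves the
  main theorem (Theorem~\ref{thm:main}), and deduces the soundness of the
  particular logics.
\end{itemize}
Section~\ref{sec:conclusion} compares the proof with earlier ones and credits
its ingredients.

\section{Overview}\label{sec:overview}

\subsection{Equations in types}

Take an operation $\mathit{choose}:\unit\to\bool$, and let $c_1\oplus c_2$ stand
for $\mathit{choose}(();y.\,\cond{y}{c_1}{c_2})$. At a type that declares
$\oplus$ commutative, $c_1\oplus c_2$ and $c_2\oplus c_1$ denote trees that are
related by~$\sim$, though usually different. A handler that always resumes with
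$\true$ could tell them apart, but a sound logic does not accept it at this
type. The theorem says that no other program can tell them apart either.

Two things must be shown: contexts preserve~$\sim$, and a closed boolean program
evaluates to its denotation.

\subsection{The proof}

The second claim includes termination, which does not follow from type safety
and the lack of a recursion construct. A well-known example shows why. If a
signature could mention itself, we could take
$\cC=\unit!\{\op:\unit\to(\unit\to\cC)\}/\emptyset$ and
$w=\fun{x}{\op(();f.\,f\,())}$. Handling $w\,()$ with the clause
$\op(x;k)\mapsto k\,w$ would then return to the same term after three steps.

So the well-foundedness of types has to be used, and the usual way is to build
a logical relation. We observe that it has already been used in building the
model. We insert a symbol~$\tau$ into the semantic clauses so that
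\[
  c\leadsto c' \quad\text{implies}\quad \sem{c}=\tau\,\sem{c'}.
\]
When $\tau$ is read as the identity, this says that evaluation preserves
denotations. When it is read as a constructor, it says that evaluation stops.

For the first claim, the only constructs that need thought are sequencing and
handlers, and both denote folds over trees. Given two folds, call two trees
equivalent if all four of their images are related. This is a partial
equivalence relation closed under the rules that generate~$\sim$, so it
contains~$\sim$. Allowing two different folds also covers contexts with a hole
inside a handler clause.

\section{Language}\label{sec:language}

\subsection{Term syntax}

Values, computations and operation clauses are given below. The letters $d,e$
range over both values and computations.
\begin{align*}
v &::= x \mid () \mid \true \mid \false \mid \fun{x}{c} \mid \handler\\
c &::= \cond{v}{c_1}{c_2} \mid v_1\,v_2 \mid \ret v \mid \op(v;y.c)
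       \mid \bind{x}{c_1}{c_2} \mid \handle{v}{c}\\
h &::= \{\op(x;k)\mapsto c_{\op}\}_{\op}
\end{align*}

\subsection{Operational semantics}

A \emph{result} is a computation $\ret v$ or $\op(v;y.c)$. A \emph{frame}~$K$ is
either $\bind{x}{[\,]}{c}$ or $\handle{v}{[\,]}$. If $c\leadsto c'$ then
$K[c]\leadsto K[c']$. With $w=\handler$, the other rules are:
\begin{align*}
\cond{\true}{c_1}{c_2} &\leadsto c_1\\
\cond{\false}{c_1}{c_2} &\leadsto c_2\\
(\fun{x}{c})\,v &\leadsto c[v/x]\\
\bind{x}{\ret v}{c} &\leadsto c[v/x]\\
\bind{x}{\op(v;y.c_1)}{c_2} &\leadsto \op(v;y.\,\bind{x}{c_1}{c_2})\\
\handle{w}{\ret v} &\leadsto c_r[v/x]\\
\handle{w}{\op(v;y.c)} &\leadsto c_{\op}[v/x,(\fun{y}{\handle{w}{c}})/k]
\end{align*}
The last rule applies when $h$ has the clause $\op(x;k)\mapsto c_{\op}$.

\subsection{Type syntax}

Value types, computation types and \emph{templates} are
\begin{gather*}
A,B ::= \unit \mid \bool \mid A\to\cC \mid \cC\Rightarrow\cD
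\qquad\qquad
\cC,\cD ::= A!\Sigma/\E\\
T ::= z\,v \mid \cond{v}{T_1}{T_2} \mid \op(v;y.T)
\end{gather*}
and $X$ ranges over types of either sort. A \emph{signature}~$\Sigma$ is a finite
set of declarations $\op:A_{\op}\to B_{\op}$ with distinct names. A
\emph{theory}~$\E$ is a finite set of equations $\Delta;Z\vdash T_1\sim T_2$,
where $\Delta=(x_i:A_i)_i$ lists value variables and $Z=(z_j:B_j\to *)_j$ lists
template variables.

\subsection{Type checking}

Variables and constants have their evident types, and the other rules are:
\begin{mathpar}
\inferrule{\Gamma,x:A\vdash c:\cC}{\Gamma\vdash\fun{x}{c}:A\to\cC}
\and
\inferrule{\Gamma,x:A\vdash c_r:\cD \\
           \Gamma\vdash h:\Sigma\rightleftharpoons\cD\resp\E}
          {\Gamma\vdash\handler:A!\Sigma/\E\Rightarrow\cD}
\and
\inferrule{\Gamma\vdash v:\bool \\ \Gamma\vdash c_1:\cC \\ \Gamma\vdash c_2:\cC}
          {\Gamma\vdash\cond{v}{c_1}{c_2}:\cC}
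\and
\inferrule{\Gamma\vdash v_1:A\to\cC \\ \Gamma\vdash v_2:A}
          {\Gamma\vdash v_1\,v_2:\cC}
\and
\inferrule{\Gamma\vdash v:A}{\Gamma\vdash\ret v:A!\Sigma/\E}
\and
\inferrule{\op\in\Sigma \\ \Gamma\vdash v:A_{\op} \\
           \Gamma,y:B_{\op}\vdash c:A!\Sigma/\E}
          {\Gamma\vdash\op(v;y.c):A!\Sigma/\E}
\and
\inferrule{\Gamma\vdash c_1:A!\Sigma/\E \\ \Gamma,x:A\vdash c_2:B!\Sigma/\E}
          {\Gamma\vdash\bind{x}{c_1}{c_2}:B!\Sigma/\E}
\and
\inferrule{\Gamma\vdash v:\cC\Rightarrow\cD \\ \Gamma\vdash c:\cC}
          {\Gamma\vdash\handle{v}{c}:\cD}
\end{mathpar}
The $\mathsf{respects}$ judgement is supplied by a \emph{logic}~$\Lg$. It
presupposes $\Gamma\vdash h:\Sigma\rightleftharpoons\cD$, which says that $h$
consists of one clause for each $\op\in\Sigma$, with
$\Gamma,x:A_{\op},k:B_{\op}\to\cD\vdash c_{\op}:\cD$. A term is
\emph{pre-typed} if it can be typed using this presupposition in place of
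$\mathsf{respects}$. Pre-typing does not depend on the logic.

A type $A!\Sigma/\E$ is well-formed if its component types are and its templates
are well-typed in their contexts $\Delta;Z$. The latter means that each $z_j$ is
applied to values of type $B_j$, conditions have type $\bool$, and each call
$\op(v;y.T)$ has $\op\in\Sigma$, $v:A_{\op}$ and $y:B_{\op}$. The
well-formedness of everything a judgement mentions counts among its premises.

Denotations in~\cite{LP} are defined on typing derivations. Accordingly, a term
always comes with its typing, in that each subterm is \emph{labelled} with its
type. A labelled term is a finite tree, and the values in the templates of its
labels are smaller such trees. Reduction carries labels along without
inspecting them.

\section{Logics}\label{sec:logics}

The main theorem is about an arbitrary sound logic. The two particular logics
below are not needed until Section~\ref{sub:examples}.

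\subsection{Equational logic $\Lg_{\mathrm{eq}}$}

This logic derives typed equations $\Gamma\vdash e\equiv_X e'$ by reflexivity,
symmetry, transitivity, substitution, congruence and the $\beta\eta$-laws. The
$\beta$-laws are the seven displayed reductions, on open terms. The $\eta$-laws
are the usual ones~\cite{BP}:
\begin{gather*}
v\equiv_{\unit}() \qquad \fun{x}{v\,x}\equiv v \qquad
\bind{x}{c}{\ret x}\equiv c\\
\cond{v}{c[\true/x]}{c[\false/x]}\equiv c[v/x]
\end{gather*}
Two further rules involve theories.
\begin{description}
\item[Inheritance.] Take an equation of~$\E$, and substitute values $v_i:A_i$
  for the $x_i$ and values $f_j:B_j\to A!\Sigma/\E$ for the $z_j$. The two
  resulting computations are equal at $A!\Sigma/\E$.
\item[Respect.] We have $\Gamma\vdash h:\Sigma\rightleftharpoons\cD\resp\E$ if
  $\Gamma,\Delta,(z_j:B_j\to\cD)_j\vdash T_1^h\equiv_{\cD}T_2^h$ for each
  equation of~$\E$. Here $(-)^h$ leaves $z_j\,v$ unchanged, commutes with
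  conditionals, and sends $\op(v;y.T)$ to $c_{\op}[v/x,(\fun{y}{T^h})/k]$.
\end{description}

\subsection{Predicate logic with induction $\Lg_{\mathrm{pred}}$}

This logic extends $\Lg_{\mathrm{eq}}$ to sequents $\Gamma\mid\Psi\vdash\psi$ of
first-order logic, with equations as atoms and quantifiers over value types. It
has one more rule, for any schema $\psi(-)$ that yields a formula for each
computation of type $\cC=A!\Sigma/\E$.
\begin{description}
\item[Induction.] For $\Gamma\vdash c:\cC$, infer $\Gamma\mid\Psi\vdash\psi(c)$
  from $\Gamma,x:A\mid\Psi\vdash\psi(\ret x)$ and, for every $\op\in\Sigma$,
  \[
  \Gamma,x:A_{\op},k:B_{\op}\to\cC\mid\Psi,\ \forall y:B_{\op}.\,\psi(k\,y)
  \ \vdash\ \psi(\op(x;y.\,k\,y)).
  \]
\end{description}

\section{Denotation of types and terms}\label{sec:terms}

We define two semantics at once. The \emph{plain} one is that of~\cite{LP}. The
\emph{timed} one is used only in this section.

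\subsection{Semantics of types}

Let $\sem{\unit}=\{\star\}$ and $\sem{\bool}=\{\mathrm{tt},\mathrm{ff}\}$.
Function and handler types denote the full function spaces
$\sem{A}\to\sem{\cC}$ and $\sem{\cC}\to\sem{\cD}$, and $\sem{\Gamma}$ is the
product of the denotations of the types in~$\Gamma$. The set
$\sem{A!\Sigma/\E}$ consists of the well-founded trees built from
\[
\inret(a)\quad(a\in\sem{A}),\qquad
\inop(a;\kappa)\quad
(\op\in\Sigma,\ a\in\sem{A_{\op}},\ \kappa:\sem{B_{\op}}\to\sem{A!\Sigma/\E}).
\]
In the timed semantics, trees have one more unary constructor~$\tau$. In the
plain semantics, $\tau$ stands for the identity map. Both definitions are by
recursion on types, since $A_{\op}$ and $B_{\op}$ are parts of $A!\Sigma/\E$.

An \emph{interpretation} $H$ of $\Sigma$ over a set $Y$ is a family of maps
$H_{\op}:\sem{A_{\op}}\times(\sem{B_{\op}}\to Y)\to Y$. The constructors $\inop$
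form the \emph{free} interpretation~$F$ over $\sem{A!\Sigma/\E}$. For $H$ over
$\sem{\cD}$ and $f:\sem{A}\to\sem{\cD}$, the map
$\varphi=\lift_H f:\sem{A!\Sigma/\E}\to\sem{\cD}$ is defined by recursion on
trees:
\[
\varphi(\inret(a))=\tau\,f(a),\qquad
\varphi(\inop(a;\kappa))=\tau\,H_{\op}(a,\varphi\circ\kappa),\qquad
\varphi(\tau\,t)=\tau\,\varphi(t).
\]
In the plain semantics the third equation holds trivially.

\subsection{Semantics of values and computations}

A pre-typed term $\Gamma\vdash e:X$ denotes a map
$\sem{e}:\sem{\Gamma}\to\sem{X}$. Variables denote projections, constants denote
the corresponding elements, and
\begin{align*}
\sem{\fun{x}{c}}\eta &= \lambda a.\,\sem{c}(\eta,a)\\
\sem{\handler}\eta &= \lift_{\sem{h}\eta}(\lambda a.\,\sem{c_r}(\eta,a))\\
(\sem{h}\eta)_{\op}(a,\kappa) &= \sem{c_{\op}}(\eta,a,\kappa)\\
\sem{\cond{v}{c_1}{c_2}}\eta &= \tau\,\bigl(\text{$\sem{c_1}\eta$ if
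   $\sem{v}\eta=\mathrm{tt}$, and $\sem{c_2}\eta$ otherwise}\bigr)\\
\sem{v_1\,v_2}\eta &= \tau\,\bigl((\sem{v_1}\eta)(\sem{v_2}\eta)\bigr)\\
\sem{\ret v}\eta &= \inret(\sem{v}\eta)\\
\sem{\op(v;y.c)}\eta &= \inop(\sem{v}\eta;\lambda b.\,\sem{c}(\eta,b))\\
\sem{\bind{x}{c_1}{c_2}}\eta &=
   \lift_F(\lambda a.\,\sem{c_2}(\eta,a))\,(\sem{c_1}\eta)\\
\sem{\handle{v}{c}}\eta &= (\sem{v}\eta)(\sem{c}\eta)
\end{align*}
Only the clause for variables inspects~$\eta$. Hence, by induction on~$e$,
weakening preserves pre-typing and denotations, and substitution preserves
pre-typing and satisfies
\begin{equation}\tag{S}\label{S}
\sem{e[v/x]}\eta=\sem{e}(\eta,\sem{v}\eta).
\end{equation}

\subsection{Relation to operational semantics}

\begin{lemma}\label{lem:step}
A closed pre-typed computation $c$ is either a result or has a unique
reduct~$c'$. In the latter case $c'$ is pre-typed with the same type, and
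$\sem{c}=\tau\,\sem{c'}$ in both semantics.
\end{lemma}
\begin{proof}
We use induction on~$c$. Closed values of boolean, function and handler type are
constants, functions and handlers respectively. So a conditional or an
application is a redex, and the equation follows from its semantic clause
and~\eqref{S}.

Any other non-result has the form $K[c_0]$. For both kinds of frame, the
semantic clauses give a map $\varphi=\lift_H f$ with
$\sem{K[d]}=\varphi\circ\sem{d}$ for all $d$ of the type of~$c_0$, open or
closed.
\begin{itemize}
\item If $c_0$ is not a result, the induction hypothesis gives
  $c_0\leadsto c_0'$, and
  $\sem{c}=\varphi(\tau\,\sem{c_0'})=\tau\,\sem{K[c_0']}$.
\item If $c_0=\ret v$, then $\sem{c}=\tau\,f(\sem{v})$. The reduct denotes
  $f(\sem{v})$ by~\eqref{S}.
\item If $c_0=\op(v;y.d)$, then
  $\sem{c}=\tau\,H_{\op}(\sem{v},\lambda b.\,\sem{K[d]}b)$. For sequencing,
  $H_{\op}=\inop$ and the reduct is $\op(v;y.K[d])$. For handling, pre-typing
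  provides a clause for~$\op$, we have $H_{\op}=\sem{c_{\op}}$, and the reduct is
  $c_{\op}[v/x,(\fun{y}{K[d]})/k]$. Either reduct denotes the argument
  of~$\tau$, the second by~\eqref{S}.
\end{itemize}
In each case only one rule applies, and the reduct is pre-typed by weakening and
substitution.
\end{proof}

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $c:\ground$ be closed and pre-typed. Then $c\leadsto^*\ret\true$ if and only
if the plain denotation of $c$ is $\inret(\mathrm{tt})$.
\end{lemma}
\begin{proof}
The signature is empty, so the timed denotation of $c$ is $\tau^n\,\inret(b)$ for
some $n$ and~$b$. By Lemma~\ref{lem:step} each step lowers $n$ by one.
Evaluation therefore reaches a result, which must be $\ret\true$ or
$\ret\false$. By the same lemma, this result has the same plain denotation
as~$c$.
\end{proof}

A \emph{ground context} for $\Gamma$ and $X$ is a computation $\mathbb{C}$ with
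any number of holes, each of type~$X$ and in the scope of~$\Gamma$, such that
$\vdash\plug{e}:\ground$ whenever $\Gamma\vdash e:X$. Holes may occur under
binders and in handler clauses. (They must be used at type~$X$: a context that
could retype its argument could simply forget the equations.) Terms
$\Gamma\vdash e,e':X$ are \emph{contextually equivalent}, written
$\Gamma\vdash e\cong e':X$, if for every ground context
\[
\plug{e}\leadsto^*\ret\true \iff \plug{e'}\leadsto^*\ret\true .
\]

\section{Denotation of effect theories and logics}\label{sec:theories}

From now on the semantics is the plain one, and we drop~$\tau$.

\subsection{Semantics of templates}

Let $T$ be a template in the contexts $\Delta;Z$, and let $H$ be an
interpretation over~$Y$. For $\delta\in\sem{\Delta}$ and a tuple $\zeta$ of maps
$\zeta_j:\sem{B_j}\to Y$, put
\begin{align*}
\sem{z_j\,v}^H(\delta,\zeta) &= \zeta_j(\sem{v}\delta)\\
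\sem{\cond{v}{T_1}{T_2}}^H(\delta,\zeta) &=
  \text{$\sem{T_1}^H(\delta,\zeta)$ if $\sem{v}\delta=\mathrm{tt}$, and
        $\sem{T_2}^H(\delta,\zeta)$ otherwise}\\
\sem{\op(v;y.T)}^H(\delta,\zeta) &=
  H_{\op}(\sem{v}\delta,\lambda b.\,\sem{T}^H((\delta,b),\zeta))
\end{align*}
We write $\varphi\kappa$ for $\varphi\circ\kappa$, and $\varphi\zeta$ for
$(\varphi\circ\zeta_j)_j$.

\begin{lemma}\label{lem:commute}
If $\varphi=\lift_H f$, then
$\varphi(\sem{T}^F(\delta,\zeta))=\sem{T}^H(\delta,\varphi\zeta)$.
\end{lemma}
\begin{proof}
We use induction on~$T$. For $z_j\,v$, both sides are
$\varphi(\zeta_j(\sem{v}\delta))$. For a conditional, both sides take the same
branch. For an operation call, use
$\varphi(\inop(a;\kappa))=H_{\op}(a,\varphi\kappa)$.
\end{proof}

\subsection{Semantics of theories}

A \emph{partial equivalence relation} (PER) is a symmetric and transitive
relation, so $a\sim a'$ implies $a\sim a$. Tuples are related componentwise, and
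functions are related if they take related arguments to related results. Both
constructions preserve PERs, and we use them silently, in particular for
environments and interpretations. An interpretation $H$ over a set with a PER
\emph{satisfies} $\E$ if $\sem{T_1}^H\sim\sem{T_2}^H$ for every equation
$T_1\sim T_2$ of~$\E$.

The PER $\sim$ on $\sem{X}$ is defined by recursion on~$X$. It is equality at
$\unit$ and $\bool$, and the relation just described at function and handler
types. At $A!\Sigma/\E$ it is the least PER $\approx$ such that
\begin{itemize}
\item[(R1)] $\inret(a)\approx\inret(a')$ if $a\sim a'$;
\item[(R2)] $\inop(a;\kappa)\approx\inop(a';\kappa')$ if $a\sim a'$ and
  $\kappa\approx\kappa'$;
\item[(R3)] $\sem{T_1}^F(\delta,\zeta)\approx\sem{T_2}^F(\delta',\zeta')$ if
  $T_1\sim T_2$ is in $\E$, $\delta\sim\delta'$ and $\zeta\approx\zeta'$.
\end{itemize}
Thus (R2) says that $F\approx F$, and (R3) says that $F$ satisfies~$\E$. At
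$\ground$ only (R1) applies, so there $\sim$ is equality.

Call a term $e$ \emph{extensional} if $\sem{e}\sim\sem{e}$. Call a theory
extensional if the value $v$ at every node of its templates is extensional.

\begin{lemma}\label{lem:template}
Let $T$ be a template of an extensional theory, and let $H\sim H'$ be
interpretations over any set with a PER. Then $\sem{T}^H\sim\sem{T}^{H'}$.
\end{lemma}
\begin{proof}
We use induction on~$T$. Take $\delta\sim\delta'$ and $\zeta\sim\zeta'$. The
value $v$ at the root of $T$ has $\sem{v}\delta\sim\sem{v}\delta'$. For $z_j\,v$,
apply $\zeta_j\sim\zeta_j'$. For a conditional, related booleans are equal, so
both sides take the same branch. For an operation call, the continuations are
related by the induction hypothesis, and $H_{\op}\sim H'_{\op}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Consider a type $A!\Sigma/\E$ with $\E$ extensional. Let
$f\sim f':\sem{A}\to\sem{\cD}$, and let $H\sim H'$ be interpretations of $\Sigma$
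over $\sem{\cD}$. If $H$ satisfies $\E$, then $\lift_H f\sim\lift_{H'}f'$.
\end{lemma}
\begin{proof}
Call the two lifts $\varphi$ and $\varphi'$, and define a PER on
$\sem{A!\Sigma/\E}$ by
\[
t\approx u \iff \varphi'(t)\sim\varphi(t)\sim\varphi(u)\sim\varphi'(u).
\]
If $\kappa\approx\kappa'$, then also $\kappa\approx\kappa$ and
$\kappa'\approx\kappa'$, and hence
$\varphi'\kappa\sim\varphi\kappa\sim\varphi\kappa'\sim\varphi'\kappa'$. The same
holds for tuples $\zeta\approx\zeta'$. By the definition of lifts and
Lemma~\ref{lem:commute}, the conclusions of (R1)--(R3) for $\approx$ read
\[
\begin{array}{ccccccc}
f'(a) &\sim& f(a) &\sim& f(a') &\sim& f'(a'),\\[2pt]
H'_{\op}(a,\varphi'\kappa) &\sim& H_{\op}(a,\varphi\kappa) &\sim&
H_{\op}(a',\varphi\kappa') &\sim& H'_{\op}(a',\varphi'\kappa'),\\[2pt]
\sem{T_1}^{H'}(\delta,\varphi'\zeta) &\sim& \sem{T_1}^{H}(\delta,\varphi\zeta)
&\sim& \sem{T_2}^{H}(\delta',\varphi\zeta') &\sim&
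\sem{T_2}^{H'}(\delta',\varphi'\zeta').
\end{array}
\]
The first row follows from $f\sim f'$ and the second from $H\sim H'$. In the
third, the outer links are Lemma~\ref{lem:template}, and the middle one holds
because $H$ satisfies~$\E$. By minimality, $t\sim u$ implies $t\approx u$, and
therefore $\varphi(t)\sim\varphi'(u)$.
\end{proof}

\subsection{Soundness of a logic}

\begin{definition}\label{def:sound}
Clauses $\Gamma\vdash h:\Sigma\rightleftharpoons\cD$ are \emph{correct} for $\E$
if $\sem{T_1}^{\sem{h}\eta}\sim\sem{T_2}^{\sem{h}\eta'}$ for all
$\eta\sim\eta'$ and all equations $T_1\sim T_2$ of~$\E$. A logic is \emph{sound}
if $\Gamma\vdash h:\Sigma\rightleftharpoons\cD\resp\E$ holds in it only when $h$
is correct for~$\E$.
\end{definition}

This is the definition of soundness in~\cite{LP}. Call a pre-typed term
\emph{lawful} if every handler in it, including those inside its labels, has
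clauses that are correct for the theory of its input type. Lawfulness mentions
no logic, and every term typed with a sound logic is lawful.

In the next statement, variables and constants count as constructors without
subterms, and the immediate subterms of a handler are $c_r$ and the~$c_{\op}$.

\begin{proposition}[Congruence]\label{prop:cong}
Let $\Gamma\vdash e:X$ be lawful.
\begin{itemize}
\item[(a)] Let $e'$ arise by replacing each immediate subterm $d$ of $e$ with a
  pre-typed $d'$ of the same context and type, and let $\eta\sim\eta'$. Suppose
  that $\sem{d}(\eta,\delta)\sim\sem{d'}(\eta',\delta')$ for each $d$ and all
  assignments $\delta\sim\delta'$ to the variables that $e$ binds in~$d$. Then
  $\sem{e}\eta\sim\sem{e'}\eta'$.
\item[(b)] The term $e$ and all theories in its labels are extensional.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the labelled term~$e$. The values in the templates of its
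labels are smaller lawful terms, so the theories in its labels are extensional.
We check (a) for each constructor.
\begin{itemize}
\item For a variable, use $\eta\sim\eta'$. Constants are related to themselves.
\item For functions, application and handling, use the definition of related
  functions.
\item For a conditional, related booleans are equal and select the same branch.
\item For $\ret v$ and $\op(v;y.c)$, use (R1) and (R2).
\item For sequencing at type $B!\Sigma/\E$, apply Lemma~\ref{lem:lift} with
  $H=H'=F$. Its conditions on $F$ are (R2) and (R3) at that type.
\item For a handler, apply Lemma~\ref{lem:lift} with $H=\sem{h}\eta$ and
  $H'=\sem{h'}\eta'$. The assumption on subterms gives $f\sim f'$ and
  $H\sim H'$. Since $h$ is correct and $\eta\sim\eta$, the interpretation $H$
  satisfies~$\E$.
\end{itemize}
The immediate subterms are extensional by the induction hypothesis, so (a) with
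$e'=e$ shows that $e$ is extensional.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{LP}}]\label{thm:main}
Let the logic be sound, and let $\Gamma\vdash e,e':X$ be two values or two
computations. If $\sem{e}\eta\sim\sem{e'}\eta'$ for all $\eta\sim\eta'$, then
$\Gamma\vdash e\cong e':X$.
\end{theorem}
\begin{proof}
Let $\mathbb{C}$ be a ground context. Then $\plug{e}$ is well-typed, so it and
its subterms are lawful. We have $\sem{e}\sim\sem{e'}$ at each hole, also after
weakening. Applying Proposition~\ref{prop:cong}(a) at each other node
of~$\mathbb{C}$, from the leaves to the root, gives
$\sem{\plug{e}}\sim\sem{\plug{e'}}$. At $\ground$ this is an equality, and
Lemma~\ref{lem:adequacy} finishes the proof.
\end{proof}

\subsection{Examples of sound logics}\label{sub:examples}

Typing and provability depend on each other in $\Lg_{\mathrm{eq}}$ and
$\Lg_{\mathrm{pred}}$. Proposition~\ref{prop:cong} assumes nothing about the
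logic, so we can still use it while proving them sound.

For $\eta\sim\eta$, say that $e\equiv e'$ is \emph{true at} $\eta$ if
$\sem{e}\eta\sim\sem{e'}\eta$. Connectives have their usual meaning, and
quantifiers range over the elements with $a\sim a$. A sequent is \emph{valid} if
its conclusion is true at every $\eta\sim\eta$ at which its hypotheses are true.

Suppose that the terms of a formula are lawful. By
Proposition~\ref{prop:cong}(b) and induction on the formula, its truth at $\eta$
depends only on the $\sim$-class of~$\eta$. By the same induction, for
$\eta\sim\eta'$ it agrees with the reading in~\cite{LP}, which evaluates left
sides at~$\eta$, right sides at~$\eta'$, and quantifies over related pairs. So
the next theorem gives Theorems~5.7 and~5.9 of~\cite{LP}, in which
$\eta\sim\eta'$ is to be understood.

\begin{theorem}\label{thm:logics}
The logics $\Lg_{\mathrm{eq}}$ and $\Lg_{\mathrm{pred}}$ are sound, and their
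derivable sequents are valid. In particular, $\Gamma\vdash e\equiv_X e'$ implies
$\sem{e}\sim\sem{e'}$.
\end{theorem}
\begin{proof}
It suffices to treat the larger logic. We show by induction on derivations that
derivable $\mathsf{respects}$ judgements are correct and derivable sequents are
valid. The terms mentioned in a rule of the logic are typed by smaller
derivations, so they are lawful by the induction hypothesis. Parts (a) and~(b)
of Proposition~\ref{prop:cong} therefore apply to them.

\emph{Standard rules.} Symmetry and transitivity hold for any PER, and
reflexivity is~(b). Congruence is (a) with $\eta'=\eta$: the premises give
$\sem{d}(\eta,\delta)\sim\sem{d'}(\eta,\delta)$, and (b) lets us replace the
second $\delta$ by~$\delta'$. The two sides of a $\beta\eta$-law have equal
denotations, and so are related by~(b). For the $\beta$-laws this is the
calculation of Lemma~\ref{lem:step}, read in an environment. For the $\eta$-laws
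it follows from the semantic clauses, \eqref{S} and
$\lift_F\,\inret=\mathrm{id}$. Substitution and the first-order rules are valid
as in ordinary logic. Indeed, by \eqref{S} and~(b), substituting $v$ amounts to
extending $\eta$ with the self-related element $\sem{v}\eta$, of which only the
class matters.

\emph{Inheritance.} The two sides denote $\sem{T_1}^F(\delta,\zeta)$ and
$\sem{T_2}^F(\delta,\zeta)$, where $\delta=(\sem{v_i}\eta)_i$ and
$\zeta=(\sem{f_j}\eta)_j$. These tuples are self-related by~(b), so (R3)
applies.

\emph{Respect.} Induction on $T$, using \eqref{S}, gives
$\sem{T^h}(\eta,\delta,\zeta)=\sem{T}^{\sem{h}\eta}(\delta,\zeta)$. The premise
and (b) give $\sem{T_1^h}\sim\sem{T_2^h}$, which is therefore the condition of
Definition~\ref{def:sound}.

\emph{Induction.} Fix $\eta\sim\eta$ at which $\Psi$ is true, and a fresh
variable $g:\unit\to\cC$. Let $P$ be the set of all $t\sim t$ in $\sem{\cC}$ such
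that $\psi(g\,())$ is true at $(\eta,\lambda\_.\,t)$. It is a union of
$\sim$-classes. Since the semantics is compositional, an instance $\psi(d)$ is
true at a self-related extension of $\eta$ exactly when $d$ denotes an element
of $P$ there. Define a PER by
\[
t\approx u \iff t\sim u \text{ and } t\in P.
\]
The premises of the rule say that $\approx$ satisfies (R1) and~(R2). For (R3),
take $\delta\sim\delta'$ and $\zeta\approx\zeta'$. Since $F\approx F$,
Lemma~\ref{lem:template} puts $\sem{T_1}^F(\delta,\zeta)$ in~$P$, and (R3) for
$\sim$ relates it to $\sem{T_2}^F(\delta',\zeta')$. By minimality, $P$ contains
every self-related tree. By (b), it contains $\sem{c}\eta$.

The last claim of the theorem follows from validity and~(b).
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:logics} together give:

\begin{corollary}
If $\Gamma\vdash e\equiv_X e'$ is derivable without hypotheses in
$\Lg_{\mathrm{eq}}$ or $\Lg_{\mathrm{pred}}$, then $\Gamma\vdash e\cong e':X$.
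\end{corollary}

\begin{remark}
One may also let the logic identify different labellings of a term, for example
in the middle of a use of transitivity. Nothing changes, because $\sem{e}$
depends only on $\Gamma$, $X$ and the unlabelled term. This fact is tacit
in~\cite{LP}, and Theorem~\ref{thm:main} does not need it. To prove it in the
manner of Reynolds~\cite{Rey}, relate $\sem{X}$ to $\sem{X'}$ for any two types
as follows. The relation is empty if their outermost constructors differ. It is
equality at $\unit$ and $\bool$, and the usual relation between functions at
function and handler types. At computation types it is generated by (R1) and
(R2) for the common operations. For $X=X'$ it is equality, by induction on $X$
and on trees. Two labellings of one term take related environments to related
results, by induction on the term, with an inner induction on related trees for
the two lifts.
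\end{remark}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related work}

\paragraph{The original proof}
The calculus, the plain semantics, the relation~$\sim$ and the theorems are due
to Lukšič and Pretnar~\cite{LP}, whose arXiv numbering we use. So are
Lemma~\ref{lem:commute}, the plain half of Lemma~\ref{lem:step}, and the plan of
combining congruence with adequacy. They argue by induction on $\sim$ once for
sequencing (Lemma~5.2) and again for handlers (Proposition~5.5). They then
repeat the induction of Proposition~5.5, in outline, for contexts
(Theorem~5.6) and for each logic (Theorems~5.7 and~5.9). Here
Lemma~\ref{lem:lift} replaces both inductions on~$\sim$, and covers the symmetry
and transitivity cases that are not discussed there. The case analysis of
Proposition~\ref{prop:cong} is done once and afterwards only applied. Their
Lemma~4.2 infers termination from safety and the absence of recursion. As
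Section~\ref{sec:overview} shows, this step needs a further argument, and they
point to~\cite{BP} for the case with recursion.

\paragraph{Termination and adequacy for handlers}
The proofs we know that could supply this argument all introduce another
type-indexed relation, with its own fundamental lemma. Kammar, Lindley and
Oury~\cite{KLO} prove termination by reducibility, and Forster et
al.~\cite{FKLP} use logical relations for termination and set-theoretic
adequacy. Bauer and Pretnar~\cite{BP} and Sanada~\cite{San} use approximation
relations between denotations and terms. Our main saving is to remove this
layer: termination comes from the same calculation that shows that reduction
preserves denotations.

\paragraph{Counting steps}
Reading a bound on reductions off a functional interpretation goes back to
Gandy~\cite{Gan} and de~Vrijer~\cite{dV}, and van de Pol~\cite{vdP} compares
this method with reducibility. Levy's hiding and unhiding argument~\cite{Lev}
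makes steps visible in order to prove adequacy without logical relations.
Models that record steps also occur in guarded domain theory~\cite{MP}. We claim
only the adaptation to handlers, with one set of clauses serving both readings
of~$\tau$.

\paragraph{Semantics of effect theories}
Lemma~\ref{lem:lift} is a relational form of the principle of Plotkin and
Pretnar~\cite{PP13} that a correct handler induces a homomorphism out of a free
model. Proving a congruence property one constructor at a time is standard
practice with logical relations. Kura~\cite{Kura} gives sound and complete
categorical models for a calculus based on~\cite{LP}. He resolves the dependence
between typing and equality with a partial interpretation, shown to be defined
by mutual induction with soundness. Lawfulness plays a similar role in
Theorem~\ref{thm:logics}, although our interpretation is total. Lukšič's
thesis~\cite{Luk} develops the system of~\cite{LP} for a richer language, and we
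have not compared its proofs with ours.

\subsection{Future work}

\paragraph{Recursion}
Like~\cite{LP}, we treat a language without general recursion. With recursion,
timed trees need not be well-founded, and one would have to show that erasing
$\tau$ from the timed denotation of a program gives its plain denotation.

\paragraph{Formalization}
The proof has not been machine-checked. It uses only inductive trees, function
spaces and PERs, with no quotients or choice, which should make it convenient to
mechanize.

\end{document}
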